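\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}

\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\vp}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Non-isomorphism of product BMO spaces]{Product BMO spaces in different numbers of variables are not isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B03, 42B30; Secondary 46B07, 41A65}
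\keywords{Product BMO; Hardy spaces on polydiscs; greedy bases}

\begin{abstract}
We prove that the product BMO spaces in $m$ and in $n$ variables are isomorphic only if $m=n$. More precisely, the finite dimensional pieces of the dyadic Hardy space $H^1(\delta^{m+1})$ do not embed as uniformly complemented subspaces of $H^1(\delta^m)$. Thus Bourgain's theorem on the non-isomorphism of the Hardy spaces of polydiscs holds locally, and it passes to the duals. We also show that $H^1$ of every polydisc has a greedy basis.
\end{abstract}

\maketitle

\allowdisplaybreaks
\section{Introduction}\label{S:1}

Let $\cD$ be the set of half-open dyadic subintervals of $[0,1)$, and let $\cD_j$ consist of those of \emph{level} $j$, that is, of length $2^{-j}$. For a rectangle $R=R_1\times\dots\times R_m\in\cD^m$ put $h_R=h_{R_1}\otimes\dots\otimes h_{R_m}$, where $h_I$ is the $L_\infty$-normalized Haar function on $I$. The \emph{dyadic Hardy space} $H^1(\delta^m)$ is the completion of the span of these functions under
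$$\Big\|\sum_R a_Rh_R\Big\|_{H^1}=\int_{[0,1)^m}\Big(\sum_R|a_R|^2\chi_R\Big)^{1/2}.$$
The scalars may be real or complex. We write $H^1_N(\delta^m)$ for the span of those $h_R$ for which all sides of $R$ have level less than $N$. The dual of $H^1(\delta^m)$ is the \emph{product BMO space} $\BMO(\delta^m)$, with norm
$$\Big\|\sum_R b_Rh_R\Big\|_{\BMO}=\sup_U\Big(\frac1{|U|}\sum_{R\subset U}|b_R|^2|R|\Big)^{1/2},$$
where $U$ runs over the finite unions of dyadic rectangles. By a theorem of Maurey \cite{Ma} and its tensor powers (see \cite{KW}), the complex space $H^1(\delta^m)$ is isomorphic to the Hardy space $H^1(\T^m)$ of the polydisc. So $\BMO(\delta^m)$ is isomorphic to $H^1(\T^m)^*$, the analytic part of the BMO space of Chang and Fefferman \cite{CF}. Bourgain showed that the number of variables is an isomorphic invariant of the Hardy spaces.

\begin{thmA}{\rm\cite{B1,B2}} The vector valued space $H^1(\delta^m;\ell_2)$ is not isomorphic to a complemented subspace of $H^1(\delta^m)$. Consequently the spaces $H^1(\delta^m)$, $m\ge1$, are mutually non-isomorphic.
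\end{thmA}

Accounts of Theorem~A and its consequences can be found in \cite{KW,Mu2}. It does not separate the duals, because the obstruction disappears when $\ell_2$ is replaced by $\ell_2^n$. To see this for $m=1$, divide the Rademacher functions into consecutive groups $\vp_{j,1},\dots,\vp_{j,n},\rho_j$, $j\ge0$. For $I\in\cD_j$ let $\tilde I$ be the set on which $\rho_0,\dots,\rho_{j-1}$ spell the binary address of $I$. The map $h_I\otimes e_i\mapsto\chi_{\tilde I}\vp_{j,i}$ preserves the $H^1$ norm and the inner product, and does not increase the BMO norm. By duality, the spaces $H^1(\delta;\ell_2^n)$ embed as uniformly complemented subspaces of $H^1(\delta)$.

It is therefore natural to ask whether Bourgain's non-isomorphism theorem is valid for the BMO spaces, and whether it can be detected on finite dimensional subspaces. Both $\BMO(\delta)$ and $\BMO(\delta^2)$ are known to be primary \cite{Mu2,LM}, but to our knowledge it has remained open even whether these two spaces are isomorphic. We answer both questions, in any number of variables. Let $\gamma_m(N)$ be the infimum of $\|J\|\,\|P\|$ over all operators
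$$J:H^1_N(\delta^{m+1})\to H^1(\delta^m),\qquad P:H^1(\delta^m)\to H^1_N(\delta^{m+1}),\qquad PJ=\mathrm{Id}.$$

\begin{thm}\label{T:1} Let $m,n\ge1$.
\begin{enumerate}
\item[a)] $\lim_{N\to\infty}\gamma_m(N)=\infty$.
\item[b)] $\BMO(\delta^n)$ is isomorphic to a complemented subspace of $\BMO(\delta^m)$ if and only if $n\le m$. In particular, the spaces $H^1(\T^m)^*$, $m\ge1$, are mutually non-isomorphic.
\end{enumerate}
\end{thm}

Part a) contains the second assertion of Theorem~A, and its proof does not use that theorem.

Theorem~\ref{T:2} below draws on the construction of greedy bases for Besov spaces by Dilworth, Freeman, Odell and Schlumprecht \cite{DFOS}. They give each coordinate of $\ell_q(\ell_p^N)$ a scale of its own, and take vectors which are constant on the blocks of the resulting nested partitions. The separation of the scales makes these vectors democratic. For $1<q<\infty$ the Hardy--Littlewood maximal inequality bounds the averaging projection onto their span. For $q=1$ and $p=2$, with block sizes that are powers of $2$, the same vectors are isometrically equivalent to a collection of full levels of the Haar basis of $H^1(\delta)$. In that case the averaging projections are not uniformly bounded, since one small set meets a block of every scale.

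The proof of Theorem~\ref{T:1} uses an invariant which counts variables, and its last step resembles this endpoint failure. Suppose that $H^1_N(\delta^{m+1})$ factors through $H^1(\delta^m)$. An intersection of $m+1$ dyadic rectangles in $[0,1)^m$ with a common point is already the intersection of $m$ of them. From this we deduce that one of the $m+1$ variables is represented without a filtration of its own. In that variable we choose nested blocks at many separated scales, and find that they all charge one small set, which the BMO norm does not allow.

The separation of scales also has a positive consequence for the same spaces. A semi-normalized basis is \emph{greedy} if keeping the $n$ largest coefficients always gives a best $n$-term approximation, up to a fixed constant. By \cite{KT} this holds exactly when the basis is unconditional and \emph{democratic}, meaning that any two sums of equally many distinct basis vectors have comparable norms. For $m\ge2$ the Haar basis of $H^1(\delta^m)$ is not democratic \cite{W}. For $m\ge2$ and $0<p<1$ the space $H^p(\T^m)$ has no greedy basis at all (see \cite{AAB}). For $1<p<\infty$ it has one, since it is isomorphic to $L_p$ \cite{T}. The next result covers the remaining exponent.

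\begin{thm}\label{T:2} There is a basis of $H^1(\delta)$ whose $m$-th tensor power is a greedy basis of $H^1(\delta^m)$ for every $m\ge1$. In particular, $H^1(\T^m)$ has a greedy basis.
\end{thm}

Replacing the $\ell_2$-sum over the levels of the last variable by an $\ell_1$-sum shows that $\gamma_m(N)\le\sqrt N$. Our lower bound passes through Ramsey's theorem and is far smaller.

\begin{prob} Is $\gamma_m(N)$ of order $\sqrt N$?
\end{prob}

\section{Proof of Theorems \ref{T:1} and \ref{T:2}}\label{S:2}

Until the proof of Theorem~\ref{T:2} we fix $m\ge1$ and put $k=m+1$. Let $\cQ_N$ be the set of rectangles $Q=Q_1\times\dots\times Q_k\in\cD^k$ whose sides have level less than $N$. The \emph{level} of $Q$ is the vector of the levels of its sides. For $\cA\subset\cQ_N$ let
$$[\cA]=\Big\|\sum_{Q\in\cA}h_Q\Big\|_{\BMO}^2=\sup_U\frac1{|U|}\sum_{Q\in\cA,\,Q\subset U}|Q|$$
be its Carleson constant. Note that $[\cA]\le1$ if the members of $\cA$ are disjoint, and in particular if they have the same level.

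A \emph{stack} is a set $X=[0,1)^m\times\Gamma$, with $\Gamma$ finite, carrying a measure $\mu$ which is a positive multiple of Lebesgue measure on each sheet $[0,1)^m\times\{t\}$. A \emph{box} is a set $B=R\times\{t\}$ with $R\in\cD^m$. Finite unions of boxes are called \emph{simple}; they form an algebra. If $Z$ is simple and $0<\lambda<1$, let $Z^\lambda$ be the union of all boxes $B$ with $\mu(B\cap Z)\ge\lambda\mu(B)$. This set is again simple. Doob's $L_2$ inequality, applied in each variable, gives
\begin{equation}\label{E:max}
\mu(Z^\lambda)\le4^m\lambda^{-2}\mu(Z).
\end{equation}

\begin{defn} A \emph{$K$-model of order $N$} is a stack $X$ together with numbers $w_Q(B)\ge0$, indexed by $Q\in\cQ_N$ and the boxes $B$ of $X$, such that only finitely many of them are non-zero and the following hold.
\begin{enumerate}
\item[i)] $\sum_Bw_Q(B)=|Q|$ for every $Q\in\cQ_N$.
\item[ii)] For every $\cA\subset\cQ_N$ and every simple set $U$,
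$$\sum_{Q\in\cA}\sum_{B\subset U}w_Q(B)\le K[\cA]\,\mu(U).$$
\item[iii)] For every $\cA\subset\cQ_N$ and $0<\vp<1$ there is a simple set $U$ with
$$\mu(U)\le\frac K\vp\Big|\bigcup_{Q\in\cA}Q\Big|\qquad\text{and}\qquad\sum_{Q\in\cA}\sum_{B\not\subset U}w_Q(B)\le\vp\sum_{Q\in\cA}|Q|.$$
\end{enumerate}
\end{defn}

Theorem~\ref{T:1} rests on two lemmas, the second of which is the main step.

\begin{lem}\label{L:1} For every $\Lambda\ge1$ there is $K=K(m,\Lambda)$ such that a $K$-model of order $N$ exists whenever $\gamma_m(N)<\Lambda^2$.
\end{lem}

\begin{lem}\label{L:2} For every $K\ge1$ there is $N_0=N_0(m,K)$ such that no $K$-model has order $N\ge N_0$.
\end{lem}

We first deduce the theorem. We need the following duality, where $\langle\sum a_Rh_R,\sum b_Rh_R\rangle=\sum a_Rb_R|R|$.

\begin{thmB}{\rm\cite{Be,CF,Tr}} For each $n\ge1$ this pairing identifies $H^1(\delta^n)^*$ with $\BMO(\delta^n)$. The two norms are equivalent, with constants depending only on $n$.
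\end{thmB}

\begin{proof}[Proof of Theorem \ref{T:1}]
Part a) is immediate from Lemmas \ref{L:1} and \ref{L:2}.

If $n\le m$, tensoring with $h_{[0,1)}$ in the extra variables embeds $H^1(\delta^n)$ as a $1$-complemented subspace of $H^1(\delta^m)$, and we take adjoints.

Now let $n>m$, put $Y=H^1(\delta^m)$, and suppose that $\BMO(\delta^n)$ is isomorphic to a complemented subspace of $Y^*$. The space $E=H^1_N(\delta^k)$ is $1$-complemented in $H^1(\delta^n)$. Hence there are operators $A_1:E^*\to Y^*$ and $A_2:Y^*\to E^*$ with $A_2A_1=\mathrm{Id}$, whose norms are bounded independently of $N$. The principle of local reflexivity provides $A_3:A_2^*(E)\to Y$ with $\|A_3\|\le2$ and $y^*(A_3z)=z(y^*)$ for all $z\in A_2^*(E)$ and $y^*\in A_1(E^*)$. Then $J=A_3A_2^*$ and $P=A_1^*|_Y$ satisfy $PJ=\mathrm{Id}$. So $\gamma_m(N)$ is bounded, which contradicts a).
\end{proof}

In the next proof we pass from operators to their coefficients by averaging over signs, as is customary in the study of complemented unconditional sequences \cite{BCLT}. We use Khintchine's inequality for vectors $z_i$ in a Hilbert space and independent random signs $\vp_i$:
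\begin{equation}\label{E:kh}
\EE\Big\|\sum\vp_iz_i\Big\|\le\Big(\sum\|z_i\|^2\Big)^{1/2}\le2\,\EE\Big\|\sum\vp_iz_i\Big\|.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L:1}]
Choose $J$ and $P$ with $PJ=\mathrm{Id}$ and $\|J\|,\|P\|\le\Lambda$. For $Q\in\cQ_N$ write
$$Jh_Q=\sum_Ru_Q(R)h_R,\qquad P^*h_Q=\sum_Rv_Q(R)h_R.$$
Then $\sum_Ru_Q(R)v_Q(R)|R|=\langle PJh_Q,h_Q\rangle=|Q|$. So there is a finite set $\cR_Q\subset\cD^m$, on which $u_Qv_Q$ does not vanish, and a number $0<\kappa_Q\le2$ such that
$$\kappa_Q\sum_{R\in\cR_Q}|u_Q(R)v_Q(R)|\,|R|=|Q|.$$
For $R\in\cR_Q$ let $t_Q(R)$ be the integer $t$ with $2^t\le|u_Q(R)/v_Q(R)|<2^{t+1}$. Let $\Gamma$ be the set of all these integers, and let $\mu$ be $2^t$ times Lebesgue measure on the sheet $t$. For $B=R\times\{t\}$ put
$$w_Q(B)=\kappa_Q|u_Q(R)v_Q(R)|\,|R|\qquad\text{if $R\in\cR_Q$ and $t=t_Q(R)$},$$
and $w_Q(B)=0$ otherwise. Then i) holds, and
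\begin{equation}\label{E:w}
w_Q(B)\le4|v_Q(R)|^2\mu(B),\qquad w_Q(B)\le2^{1-t}|u_Q(R)|^2|R|.
\end{equation}

By Theorem~B there is $C=C(m)$ such that $\|P^*\sum_{Q\in\cA}\vp_Qh_Q\|_{\BMO}^2\le C\Lambda^2[\cA]$ for all signs $\vp_Q$. Averaging over the signs, we obtain
$$\sum_{Q\in\cA}\sum_{R\subset V}|v_Q(R)|^2|R|\le C\Lambda^2[\cA]\,|V|$$
for every finite union $V$ of rectangles in $\cD^m$. We apply this on each sheet and use the first estimate in \eqref{E:w}. This gives ii) with constant $4C\Lambda^2$.

For iii), let $\cA$ be non-empty and put
$$\alpha=\Big|\bigcup_{Q\in\cA}Q\Big|,\qquad\beta=\sum_{Q\in\cA}|Q|,\qquad\phi=\Big(\sum_{Q\in\cA}\sum_{R\in\cR_Q}|u_Q(R)|^2\chi_R\Big)^{1/2}.$$
By \eqref{E:kh}, applied pointwise, and the Cauchy--Schwarz inequality,
$$\int\phi\le2\,\EE\Big\|J\sum_{Q\in\cA}\vp_Qh_Q\Big\|_{H^1}\le2\Lambda\int\Big(\sum_{Q\in\cA}\chi_Q\Big)^{1/2}\le2\Lambda\sqrt{\alpha\beta}.$$
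Let $\theta=\frac{\vp}{8\Lambda}\sqrt{\beta/\alpha}$, $Z=\{(x,t)\in X:\phi(x)>2^t\theta\}$ and $U=Z^{1/2}$. Summing a geometric series gives $\mu(Z)\le2\theta^{-1}\int\phi\le32\Lambda^2\alpha/\vp$. By \eqref{E:max}, $\mu(U)\le4^{m+1}\cdot32\Lambda^2\alpha/\vp$.

Suppose that $Q\in\cA$, $w_Q(B)>0$ and $B=R\times\{t\}\not\subset U$. Then $0<\phi\le2^t\theta$ on at least half of $R$, so $2^{-t}|R|\le2\theta\int_R\phi^{-1}$. The second estimate in \eqref{E:w} now yields
$$\sum_{Q\in\cA}\sum_{B\not\subset U}w_Q(B)\le4\theta\sum_{Q\in\cA}\sum_{R\in\cR_Q}|u_Q(R)|^2\int_R\phi^{-1}=4\theta\int\phi\le\vp\beta.\qedhere$$
\end{proof}

Lemma~\ref{L:2} requires a geometric fact, in the spirit of the covering lemmas of Journ\'e \cite{J} and Pipher \cite{P}. Let $\Omega$ be a simple set and $x=(x_1,\dots,x_m,t)\in\Omega$. For $r\le m$ let $I_r(x)$ be the largest dyadic interval containing $x_r$ such that $x$ stays in $\Omega$ when its $r$-th coordinate runs through that interval. The \emph{hull} of $\Omega$ at $x$ is the box
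$$\Omega[x]=I_1(x)\times\dots\times I_m(x)\times\{t\}.$$
Clearly
\begin{equation}\label{E:hull}
x\in B\subset\Omega\quad\Longrightarrow\quad B\subset\Omega[x]\qquad\text{for every box $B$}.
\end{equation}
The hull need not lie in $\Omega$, but for most $x$ it lies in a set of comparable measure.

\begin{lem}\label{L:3} For $0<\eta<1$ there is $D=D(m,\eta)$ with the following property. For every simple set $\Omega$ in a stack there are simple sets $\Omega^*$ and $Z\subset\Omega$ such that
$$\mu(\Omega^*)\le D\mu(\Omega),\qquad\mu(Z)\le\eta\mu(\Omega),\qquad\Omega[x]\subset\Omega^*\ \text{ for all }x\in\Omega\setminus Z.$$
\end{lem}

\begin{proof}
The sheets can be treated separately, so let $\Omega\subset[0,1)^m$. It is a union of dyadic cubes of one size, and every set constructed below is a union of cubes of that size. We prove by induction on $p\le m$ that the statement holds, with a constant $D_p(\eta)$, for the partial hulls
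$$\Omega[x]_p=I_1(x)\times\dots\times I_p(x)\times\{x_{p+1}\}\times\dots\times\{x_m\}.$$
For $p=1$ take $\Omega^*=\Omega$ and $Z=\emptyset$.

Assume the statement for some $p<m$ and put $\tau=\eta/(p+2)$. By a \emph{segment} we mean a dyadic segment parallel to the axis $p+1$. Let $\Omega'\supset\Omega$ be the union of the segments in which $\Omega$ has density at least $\tau$. The maximal such segments are disjoint, so $|\Omega'|\le|\Omega|/\tau$. For $x\in\Omega$ let $\sigma(x)$ be the maximal segment with $x\in\sigma(x)\subset\Omega$. These segments partition $\Omega$.

For $r\le p$ let $Z_r$ be the set of $x\in\Omega$ for which
$$S_r(x)=\{y\in\sigma(x):|I_r(y)|\ge|I_r(x)|\}$$
has density less than $\tau$ in $\sigma(x)$. If $Z_r$ meets one of the maximal segments $\sigma$, choose $x\in Z_r\cap\sigma$ with $|I_r(x)|$ minimal. Then $Z_r\cap\sigma\subset S_r(x)$. It follows that $|Z_r|\le\tau|\Omega|$.

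Let $x\in\Omega\setminus Z_r$. Each $y\in S_r(x)$ has $y_r=x_r$, and hence $I_r(y)\supset I_r(x)$. So if we move $\sigma(x)$ by changing its $r$-th coordinate to any point of $I_r(x)$, we get a segment in which $\Omega$ has density at least $\tau$. That segment lies in $\Omega'$. Therefore, for \emph{every} $y\in\sigma(x)$, the $r$-th side of $\Omega'[y]$ contains $I_r(x)$. For $x\in\Omega\setminus(Z_1\cup\dots\cup Z_p)$ and $y\in\sigma(x)$ we obtain
\begin{equation}\label{E:slice}
I_1(x)\times\dots\times I_p(x)\times\{y_{p+1}\}\times\dots\times\{y_m\}\subset\Omega'[y]_p.
\end{equation}

Apply the induction hypothesis to $\Omega'$ with $\tau^2$ in place of $\eta$. We get a set $\Omega''$ with $|\Omega''|\le D_p(\tau^2)|\Omega|/\tau$ and an exceptional set $Z'$ with $|Z'|\le\tau|\Omega|$. Let $Z_0$ be the union of the segments $\sigma(x)$ in which $Z'$ has density greater than $1/2$. Then $|Z_0|\le2\tau|\Omega|$, so $Z=Z_0\cup\dots\cup Z_p$ has measure at most $\eta|\Omega|$.

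If $x\in\Omega\setminus Z$, the left side of \eqref{E:slice} lies in $\Omega''$ for at least half of the points $y\in\sigma(x)$. Thus $\Omega[x]_{p+1}$ is contained in the union $\Omega^*$ of the segments in which $\Omega''$ has density at least $1/2$. Since $|\Omega^*|\le2|\Omega''|$, we may take $D_{p+1}(\eta)=2D_p(\tau^2)/\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:2}]
Fix a $K$-model of order $N$. The constants $\vp,\eta,D,M,c,C_1,W,n$ chosen below depend only on $m$ and $K$.

Put $f_Q=\sum_Bw_Q(B)\chi_B/\mu(B)$. If the members of $\cA\subset\cQ_N$ are disjoint, $Z$ is simple and $0<\lambda<1$, then
\begin{equation}\label{E:ui}
\sum_{Q\in\cA}\int_Zf_Q\,d\mu\le\lambda\sum_{Q\in\cA}|Q|+4^mK\lambda^{-2}\mu(Z).
\end{equation}
Indeed, by i) the boxes in which $Z$ has density less than $\lambda$ contribute at most the first term. The other boxes lie in $Z^\lambda$, and we use ii) and \eqref{E:max}.

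We choose a random triple $(Q,B,x)$ as follows. First a level $l=(l_1,\dots,l_k)$ is taken uniformly from $\{0,\dots,N-1\}^k$. Then $Q$ of level $l$ is taken with probability $|Q|$, the box $B$ with probability $w_Q(B)/|Q|$, and $x$ uniformly from $B$.

\smallskip\noindent\emph{Step 1: one variable is spare.}
Let $\vp=1/(8k)$. For $s\le k$ and $I\in\cD$ of level less than $N$, apply iii) to the family $\{Q\in\cQ_N:Q_s=I\}$, whose union has measure $|I|$. This gives simple sets $\Omega_{s,I}$ with
\begin{equation}\label{E:a}
\mu(\Omega_{s,I})\le K|I|/\vp\qquad\text{and}\qquad\PP(B\not\subset\Omega_{s,Q_s})\le\vp.
\end{equation}

Let $\Omega^*_{s,I}$, $Z_{s,I}$ and $D$ be obtained from Lemma~\ref{L:3}, with $\eta$ to be specified. Fix $l$, apply \eqref{E:ui} with $\lambda=\vp/2$ to the rectangles of level $l$ with $Q_s=I$, and sum over $I\in\cD_{l_s}$. If $\eta$ is small enough, we get
\begin{equation}\label{E:b}
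\PP(x\in Z_{s,Q_s}\mid l)\le\frac\vp2+\frac{4^{m+1}K^2\eta}{\vp^3}\le\vp.
\end{equation}

Let $Y_{s,j}$ be the set of points which belong to more than $M$ of the sets $\Omega_{s,I}$, $I\in\cD_j$. Then $\mu(Y_{s,j})\le K/(\vp M)$. If $M$ is large enough, ii) and \eqref{E:max} give
\begin{equation}\label{E:c}
\PP\Big(\mu(B\cap Y_{s,l_s})\ge\frac{\mu(B)}{2k}\;\Big|\;l\Big)\le\frac{4^{m+1}k^2K^2}{\vp M}\le\vp.
\end{equation}

Call a triple $(Q,B,x)$, with $x\in B$ and $Q$ of level $l$, \emph{good} if for every $s\le k$
$$B\subset\Omega_{s,Q_s},\qquad x\notin Z_{s,Q_s},\qquad\mu(B\cap Y_{s,l_s})<\frac{\mu(B)}{2k}.$$
By \eqref{E:a}--\eqref{E:c} the random triple is good with probability at least $1/2$.

For a good triple, the $k$ boxes $\Omega_{s,Q_s}[x]$ all contain $x$. Each of the $m$ sides of their intersection is a side of one of them. Since $k>m$, there is an index $s$ with
\begin{equation}\label{E:spare}
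\bigcap_{r\ne s}\Omega_{r,Q_r}[x]\subset\Omega_{s,Q_s}[x].
\end{equation}
This condition depends only on $Q$ and $x$. Call a triple \emph{marked} if it is good and \eqref{E:spare} holds for $s=k$. After permuting the $k$ variables, we may assume that the random triple is marked with probability at least $1/(2k)$.

Fix $l_1,\dots,l_m$ so that the same bound holds conditionally on these values, and put $c=1/(4k)$. There is then a set $\cN\subset\{0,\dots,N-1\}$ with $|\cN|\ge cN$ such that, for $j\in\cN$, a triple of level $(l_1,\dots,l_m,j)$ is marked with conditional probability at least $c$.

Let $\cL=\cD_{l_1}\times\dots\times\cD_{l_m}$. From now on we consider only rectangles $Q=L\times I$ with $L\in\cL$. Define the step functions
$$g_Q(x)=\sum_{B:\,(Q,B,x)\text{ is marked}}\frac{w_Q(B)}{\mu(B)}.$$
Then $0\le g_Q\le f_Q$, the sets $\{g_Q>0\}$ are simple, and
\begin{equation}\label{E:mass}
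\sum_{L\in\cL}\sum_{I\in\cD_j}\int g_{L\times I}\,d\mu\ge c\qquad(j\in\cN).
\end{equation}

\smallskip\noindent\emph{Step 2: boxes of all scales are trapped in small sets.}
For $L\in\cL$ and $I'\in\cD$ of level less than $N$ put
$$E_{L,I'}=\Omega^*_{k,I'}\cap\bigcap_{s=1}^m\big(\Omega_{s,L_s}\setminus Y_{s,l_s}\big),\qquad U_{L,I'}=(E_{L,I'})^{1/2}.$$
For fixed $I'$, a point lies in at most $M^m$ of the sets $E_{L,I'}$. Hence, for every $j<N$,
\begin{equation}\label{E:small}
\sum_{L\in\cL}\sum_{I'\in\cD_j}\mu(U_{L,I'})\le4^{m+1}M^m\sum_{I'\in\cD_j}\mu(\Omega^*_{k,I'})\le\frac{4^{m+1}M^mDK}\vp=:C_1.
\end{equation}
We claim that, whatever the levels of $I$ and $I'$ are,
\begin{equation}\label{E:trap}
(L\times I,B,x)\text{ is marked and }g_{L\times I'}(x)>0\quad\Longrightarrow\quad B\subset U_{L,I'}.
\end{equation}
Indeed, $x\in B\subset\Omega_{s,L_s}$ for $s\le m$, so $B\subset\Omega_{s,L_s}[x]$ by \eqref{E:hull}. Since $g_{L\times I'}(x)>0$, condition \eqref{E:spare} holds for $L\times I'$ and $x$ with $s=k$, and $x\in\Omega_{k,I'}\setminus Z_{k,I'}$. Thus
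$$B\subset\Omega_{k,I'}[x]\subset\Omega^*_{k,I'}.$$
The sets $Y_{s,l_s}$, $s\le m$, together cover less than half of $B$. So $E_{L,I'}$ covers at least half of $B$, and \eqref{E:trap} follows.

\smallskip\noindent\emph{Step 3: different scales overlap.}
For $a<j<j'$ in $\cN$, $L\in\cL$ and $T\in\cD_a$ define
$$G_{L,T,j}=\sum_{I\in\cD_j,\,I\subset T}g_{L\times I},\qquad\rho(a,j,j')=\sum_{L\in\cL}\sum_{T\in\cD_a}\int_{\{G_{L,T,j'}>0\}}G_{L,T,j}\,d\mu.$$
Fix an integer $W>4^{m+4}K^2c^{-4}$. We claim that whenever $a<j_1<\dots<j_W$ belong to $\cN$, there are $p<q$ with
\begin{equation}\label{E:red}
\rho(a,j_p,j_q)\ge\frac c{4W}.
\end{equation}

Suppose not. For $L\in\cL$ and $T\in\cD_a$ consider the rectangles $L\times I$ with $I\subset T$ of one of the levels $j_1,\dots,j_W$. Their union is $L\times T$, and their measures add up to $W|L\times T|$. By iii), with $c/4$ in place of $\vp$, there are simple sets $V_{L,T}$ such that
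$$\sum_{L,T}\mu(V_{L,T})\le\frac{4K}c,\qquad\sum_{p=1}^W\sum_{L,T}\int_{X\setminus V_{L,T}}G_{L,T,j_p}\,d\mu\le\frac{cW}4.$$
For fixed $L$ and $T$ the sets
$$F_{L,T,p}=\big(V_{L,T}\cap\{G_{L,T,j_p}>0\}\big)\setminus\bigcup_{q>p}\{G_{L,T,j_q}>0\},\qquad p\le W,$$
are disjoint subsets of $V_{L,T}$. By \eqref{E:mass} and the failure of \eqref{E:red},
$$\sum_{p=1}^W\sum_{L,T}\int_{F_{L,T,p}}G_{L,T,j_p}\,d\mu\ge cW-\frac{cW}4-W^2\frac c{4W}=\frac{cW}2.$$
On the other hand, we can estimate each of these integrals by \eqref{E:ui} with $\lambda=c/4$. This bounds their sum by
$$\frac{cW}4+\frac{4^{m+2}K}{c^2}\sum_{L,T}\mu(V_{L,T})\le\frac{cW}4+\frac{4^{m+3}K^2}{c^3}.$$
The two estimates contradict the choice of $W$, and the claim is proved.

\smallskip\noindent\emph{Step 4: nested blocks.}
Fix an integer $n>8WKC_1/c$. Colour a triple $a<j<j'$ from $\cN$ red if $\rho(a,j,j')\ge c/(4W)$, and blue otherwise. By Step~3, no subset of $\cN$ with $W+1$ elements has all its triples blue. Since $|\cN|\ge cN$, Ramsey's theorem provides $N_0=N_0(m,K)$ such that, if $N\ge N_0$, the set $\cN$ contains levels
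$$a_1<j_1<a_2<j_2<\dots<a_n<j_n<j'$$
all of whose triples are red.

Let $L\in\cL$ and $I'\in\cD_{j'}$. Let $T_1\supset\dots\supset T_n$ be the intervals of levels $a_1,\dots,a_n$ which contain $I'$, and put $T_{n+1}=\emptyset$. Define
$$\cA_{L,I'}=\bigcup_{i=1}^n\{L\times I:I\in\cD_{j_i},\ I\subset T_i\}.$$
To a member $L\times I$ of the $i$-th block assign its subset $L\times(I\setminus T_{i+1})$. These subsets are pairwise disjoint. Each has at least half the measure of $L\times I$, because $a_{i+1}>j_i$ for $i<n$. Hence $[\cA_{L,I'}]\le2$, and by ii) and \eqref{E:small},
\begin{equation}\label{E:final}
\sum_{L\in\cL}\sum_{I'\in\cD_{j'}}\ \sum_{Q\in\cA_{L,I'}}\ \sum_{B\subset U_{L,I'}}w_Q(B)\le2KC_1.
\end{equation}

Now fix $i\le n$ and expand $\rho(a_i,j_i,j')$ as a sum over the pairs $(Q,B)$, where $Q=L\times I$ and $I\in\cD_{j_i}$. Each pair contributes at most $w_Q(B)$. Suppose that its contribution is not zero, and let $T\in\cD_{a_i}$ contain $I$. Then there is a point $x$ such that $(Q,B,x)$ is marked and $g_{L\times I'}(x)>0$ for some $I'\in\cD_{j'}$ with $I'\subset T$. For this $I'$ we have $Q\in\cA_{L,I'}$, and $B\subset U_{L,I'}$ by \eqref{E:trap}. So $w_Q(B)$ occurs as a term in \eqref{E:final}. Different values of $i$ involve different rectangles $Q$. Therefore
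$$\frac{nc}{4W}\le\sum_{i=1}^n\rho(a_i,j_i,j')\le2KC_1,$$
contrary to the choice of $n$. Thus $N<N_0$.
\end{proof}

This completes the proof of Theorem~\ref{T:1}. For Theorem~\ref{T:2} we keep only a lacunary set of Haar levels, so that rectangles of different shapes have essentially different measures. Subsequences consisting of full levels were studied in one variable by Smela \cite{S}, and the geometric series argument below goes back to Temlyakov \cite{T}. The following theorem of M\"uller shows that passing to such a subsequence does not change the space.

\begin{thmC}{\rm\cite{Mu1}} Let $\cS\subset\cD$, and suppose that the points which belong to infinitely many members of $\cS$ form a set of positive measure. Then the closed span of $(h_I)_{I\in\cS}$ in $H^1(\delta)$ is isomorphic to $H^1(\delta)$.
\end{thmC}

\begin{proof}[Proof of Theorem \ref{T:2}]
Let $\cS=\bigcup_{t\ge0}\cD_{2^t}$. By Theorem~C there is an isomorphism $\Psi$ from the closed span of $(h_I)_{I\in\cS}$ onto $H^1(\delta)$. Put $\psi_I=\Psi(h_I/|I|)$ for $I\in\cS$.

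Consider a finite sum $f=\sum_{R\in\cD^{m-1}}f_R\otimes h_R$ with $f_R\in H^1(\delta)$. By \eqref{E:kh} and Fubini's theorem, $\|f\|_{H^1(\delta^m)}$ is within a factor $2$ of
$$\int_{[0,1)^{m-1}}\EE\Big\|\sum_R\vp_R\chi_R(y)f_R\Big\|_{H^1(\delta)}\,dy.$$
Using this in each variable in turn, we see that $\Psi^{\otimes m}$ is an isomorphic embedding of the closed span of $(h_R)_{R\in\cS^m}$ into $H^1(\delta^m)$. Its range is dense, so it is onto. Hence the $m$-th tensor power of $(\psi_I)_{I\in\cS}$ is a basis of $H^1(\delta^m)$ equivalent to the normalized $1$-unconditional sequence $(h_R/|R|)_{R\in\cS^m}$. By \cite{KT} it remains to show that this sequence is democratic.

Let $r_m$ be the supremum, over all integers $\nu$, of the number of ways to write $\nu$ as an ordered sum of $m$ numbers $2^t$, $t\ge0$. A largest summand lies in $[\nu/m,\nu]$ and occupies one of $m$ positions. So $r_1=1$ and $r_m\le m(1+\log_2m)r_{m-1}$, and $r_m$ is finite. Thus any point belongs to at most $r_m$ rectangles of $\cS^m$ of a given measure. For finite $A\subset\cS^m$, summing a geometric series gives
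$$\sum_{R\in A}\frac{\chi_R}{|R|}\le2r_m\max_{R\in A}\frac{\chi_R}{|R|}\le2r_m\Big(\sum_{R\in A}\frac{\chi_R}{|R|^2}\Big)^{1/2}.$$
Integrating, and using the triangle inequality for the upper bound, we conclude that
$$\frac{|A|}{2r_m}\le\Big\|\sum_{R\in A}\frac{h_R}{|R|}\Big\|_{H^1}\le|A|.\qedhere$$
\end{proof}

\end{document}
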